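\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\zs}{[z^{-1}]}
\newcommand{\inn}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE Boundary points as times of multi-component KP,\\[4pt]
with applications to Brownian motions\\[4pt] and the tacnode process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

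\tableofcontents

\section{Introduction}

Many distributions of random matrix theory are determinants of moment matrices whose entries are integrals over unions of intervals. Adler, van Moerbeke and Vanhaecke \cite[Theorem 5.1]{AMV} proved that such determinants, built on $p+q$ deformed weights, are tau functions of the $(p+q)$-component KP hierarchy. That hierarchy does not involve the end points of the intervals, which are the variables of probabilistic interest. They are brought in afterwards through Virasoro constraints. This works only for special weights, and it leads to an elimination which has not been carried out explicitly for general $p$ and $q$ \cite{AMVd}.

\smallskip

We show that \emph{each boundary point is the first time of a further component}. With $r$ boundary points, the determinant extends to a tau function of the $(p+q+r)$-component KP hierarchy. Conversely, every tau function which meets two evident conditions arises in this way. As applications we obtain explicit third order PDE's for non-intersecting Brownian motions with any numbers of starting points, end points and observation times, and for the tacnode process. The following situations are covered.

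\bigskip
\noindent$\bullet$\ \emph{One domain: orthogonal and mixed multiple orthogonal polynomials.}
\[
\inn fg=\int_E f(x)g(x)\rho(x)\,dx .
\]
\noindent$\bullet$\ \emph{Several domains: matrices coupled in a chain, paths seen at several times.}
\[
\inn fg=\int_{E_1\times\dots\times E_M}f(x_1)K_1(x_1,x_2)\cdots K_{M-1}(x_{M-1},x_M)g(x_M)\,dx .
\]
\noindent$\bullet$\ \emph{No weights: gap probabilities $\det(1-K)_{L^2(E)}$ of determinantal processes.}

\bigskip

\noindent{\bf A moment matrix with boundary points}: Let $f$ range over $\bigoplus_{\alpha=1}^q\C[x]\psi_\alpha$ and $g$ over $\bigoplus_{\beta=1}^p\C[y]\varphi_\beta$, where $p,q\ge0$. Let $\Lambda$ be a finite disjoint union of real lines, and let $\chi$ be a step function on $\Lambda$. Its points of discontinuity $c_1,\dots,c_r$ are the \emph{boundary points}. Take a bilinear form $\inn\cdot\cdot_0$, a kernel $K$ on $\Lambda$, and linear maps $f\mapsto Af$, $g\mapsto Bg$ into functions on $\Lambda$. Put
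\begin{equation}\label{inner}
\inn fg:=\inn fg_0+\int_\Lambda (Af)\,\chi\,(1-K\chi)^{-1}Bg,\qquad d_\chi:=\det(1-K\chi)\neq0 .
\end{equation}
The regularity assumptions are stated in Section \ref{sec:tau}. The first example has $K=0$. In the second, $K$ links each line to the next one only, so $d_\chi=1$. The choice $\chi=0$ gives an arbitrary inner product, as in \cite{AMV}.

Write $\xi(t,z)=\sum_{k\ge1}t_kz^k$, $\psi_\alpha^{-s}=\psi_\alpha e^{-\xi(s_\alpha,x)}$ and $\varphi_\beta^t=\varphi_\beta e^{\xi(t_\beta,y)}$. The object of study is
\begin{equation}\label{moment}
d_\chi\,\det\Bigl(\bigl(\inn{x^i\psi_\alpha^{-s}}{y^j\varphi_\beta^t}\bigr)_{0\le i<m_\alpha,\ 0\le j<n_\beta}\Bigr)_{1\le\alpha\le q,\ 1\le\beta\le p}.
\end{equation}

\medskip

\noindent{\bf The $(p+q+r)$-KP hierarchy}: Attach to each $c_\gamma$ an integer $\ell_\gamma=n_{p+\gamma}$, of either sign, and a sequence of times $u_\gamma=t_{p+\gamma}$. Section \ref{sec:tau} constructs formal power series $\tau_{mn}(s,t)$, for $m\in\Z^q$ and $n\in\Z^{p+r}$ with $|m|=|n|$, which have the following properties.\footnote{Here $|m|=\sum m_\alpha$, the $e_k$ are the unit vectors, $[a]=(a,a^2/2,a^3/3,\dots)$, and $\Res$ is the coefficient of $z^{-1}$. Unshifted times are omitted, and $[a]_k$ is the shift $[a]$ in the $k$-th sequence of times.}

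\medskip
\noindent{\bf I.} If $\ell=0$ and $u_\gamma=(v_\gamma,0,0,\dots)$, then $\tau_{mn}$ is the Taylor series of (\ref{moment}) with each $c_\gamma$ moved to $c_\gamma+v_\gamma$.

\medskip
\noindent{\bf II.} For $|m|=|n|-1$ and $|m^*|=|n^*|+1$,
\begin{align}\label{bil}
&\sum_{\beta=1}^{p+r}(-1)^{\sigma_\beta(n)}\Res\,z^{n_\beta-n^*_\beta-2}e^{\xi(t_\beta-t^*_\beta,z)}\,
\tau_{m,n-e_\beta}(t_\beta-\zs)\,\tau_{m^*,n^*+e_\beta}(t^*_\beta+\zs)\notag\\
&=\sum_{\alpha=1}^{q}(-1)^{\sigma_\alpha(m)}\Res\,z^{m^*_\alpha-m_\alpha-2}e^{\xi(s_\alpha-s^*_\alpha,z)}\,
\tau_{m+e_\alpha,n}(s_\alpha-\zs)\,\tau_{m^*-e_\alpha,n^*}(s^*_\alpha+\zs),
\end{align}
where $\sigma_\beta(n)=\sum_{k\le\beta}(n_k-n_k^*)$, and likewise for $\sigma_\alpha(m)$. When $\ell=\ell^*=0$ and $u=u^*=0$, the $r$ new terms vanish and (\ref{bil}) is the theorem of \cite{AMV}.

\medskip
\noindent{\bf III.} Up to a constant factor, the families so obtained are \emph{exactly} the solutions of (\ref{bil}) which vanish when one of $m_1,\dots,m_q,n_1,\dots,n_p$ is negative, and for which $\tau_{00}$ is an invertible series in the $u_\gamma$ alone. So no further identity holds for the whole class (\ref{inner}).

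\bigskip

\noindent{\bf PDE's in the boundary points}: Whatever the weights, the logarithm of (\ref{moment}) satisfies one and the same third order PDE in any four boundary points (Corollary \ref{cor:univ}). Section \ref{sec:ex} treats two cases with more symmetry.

Consider non-intersecting Brownian bridges from $q$ points to $p$ points, with any multiplicities. Let $U$ be the logarithm of the probability that all paths pass through given unions of intervals at $M$ given times. List the starting points, end points and boundary points as $x_1,\dots,x_N$, and let $\vt_i\in[0,1]$ be the time at which $x_i$ sits. Subscripts denote derivatives in the $x_i$. Then for each boundary point $x_j$,
\begin{equation}\label{introBM}
\sum_i x_iU_{ij}-U_j=\sum_{\substack{i<k\\ i,k\neq j}}\pm(\vt_i-\vt_k)\sqrt{U_{ijk}^2+4\,U_{ij}U_{jk}\,(U+\ln Z)_{ik}}\,,
\end{equation}
where $Z$ is the explicit normalization (\ref{Z}). The order three cannot be lowered in general (Proposition \ref{prop:order}).

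For $q=1$, a PDE in the form of a determinant of size $p+1$ is given in \cite{ADMV}. For general $p,q$ and $M=1$, Adler, van Moerbeke and Vanderstichelen \cite{AMVd} proved that some PDE exists, and left its explicit form open. Their general bound on its order is $6$ for $p+q=4$ and tends to infinity with $p+q$.

The closing paragraph of \cite{AMV} points to the diffusion which appears where two groups of paths meet. This is now known as the tacnode process \cite{AFM,DKZ,Jo,FV}. Its gap probabilities have been described by Riemann--Hilbert problems and by systems with auxiliary unknowns \cite{Gi,YZ}. Theorem \ref{thm:tac} gives what appears to be the first scalar PDE for them. It is a sum of two Wronskians, and it holds for any number of intervals and times and any ratio of curvatures.

\bigskip

\noindent{\bf Sources of the method}: The theorem of \cite{AMV} has been placed in the multi-component Toda hierarchy \cite{AFMa} and extended to Pfaffians (see \cite{Ma} and its references). There the components remain attached to the weights. For $p=q=0$, the link between Fredholm determinants and KP goes back to the dressing method \cite{ZS,PS}. It is used in probability in \cite{QR,Ro}, and the variation of a resolvent with the end points is a basic tool of \cite{TW2}. The point of I--III is that weights and boundary points form a single hierarchy.

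Our proof of II evaluates one inner product in two ways, which is the idea of \cite{AMV}. The proof of III uses Sato's affine coordinates \cite{Sa}. Proposition \ref{prop:darboux} is a known property of multi-component KP \cite{KL,DM}. The square root in (\ref{introBM}) is the one behind the sixth order scalar form of the Darboux system \cite{XFP}. The idea of writing tacnode gap probabilities as ratios of Fredholm determinants is due to Bertola and Cafasso \cite{BC}.

\section{Tau functions and boundary points}\label{sec:tau}

Put $\kappa_\gamma:=\chi(c_\gamma-)-\chi(c_\gamma+)\ne0$ and $R:=(1-K\chi)^{-1}K$. We extend the inner product to symbols $\delta_x$, $x\in\Lambda$, by
\begin{equation}\label{delta}
\begin{gathered}
\inn f{\delta_y}:=\bigl(Af\,(1-\chi K)^{-1}\bigr)(y),\qquad
\inn{\delta_x}g:=\bigl((1-K\chi)^{-1}Bg\bigr)(x),\\
\inn{\delta_x}{\delta_y}:=R(x,y).
\end{gathered}
\end{equation}
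We assume that (\ref{inner}) and (\ref{delta}) are given by absolutely convergent integrals, and that the functions (\ref{delta}) are smooth near the boundary points. This is so when $Af$, $Bg$ and $K$ are smooth and decay rapidly, with all derivatives, near the support of $\chi$. It is also so for chains of Gaussian kernels. The symbol $\p^k\delta_c$ stands for the $k$-th derivative in $c$.

Moving $c_\gamma$ to $c_\gamma+v_\gamma$ replaces $\chi$ by $\chi+\eta$, where
\begin{equation}\label{etav}
X\eta Y:=\int X\eta Y=\sum_\gamma\kappa_\gamma\int_{c_\gamma}^{c_\gamma+v_\gamma}XY .
\end{equation}
Since $1-K(\chi+\eta)=(1-K\chi)(1-R\eta)$, the operator $\chi(1-K\chi)^{-1}$ increases by $(1-\chi K)^{-1}\eta(1-R\eta)^{-1}(1-K\chi)^{-1}$. Hence $d_\chi$ and $\inn fg$ become
\begin{equation}\label{resolvent}
d_\chi\exp\Bigl(-\sum_{k\ge1}\frac{\tr(R\eta)^k}k\Bigr),\qquad
\inn fg+\sum_{k\ge0}\inn f{\delta_\bullet}\,\eta(R\eta)^k\inn{\delta_\bullet}g .
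\end{equation}
This also holds when $f$ or $g$ is a symbol $\delta$.

We deform (\ref{etav}) into
\begin{equation}\label{etau}
\begin{gathered}
X\eta_uY:=\sum_\gamma\kappa_\gamma\,\Omega_{u_\gamma}(\p_y,-\p_x)X(y)Y(x)\Big|_{x=y=c_\gamma},\\
\Omega_u(y,w):=\frac{e^{\xi(u,y)-\xi(u,w)}-1}{y-w}.
\end{gathered}
\end{equation}
Let $d_u$ and $\inn fg_u$ be the expressions (\ref{resolvent}) with $\eta=\eta_u$. Give the $k$-th time of each sequence the degree $k$. Since $\Omega_u$ has no term of degree $0$, these are well defined formal series.

Next we enlarge the moment matrix. Introduce new symbols $\varrho_{\gamma i}$ ($i\ge0$) on the left. On the right introduce $h(y)\varphi_{p+\gamma}$, where $h$ is a Laurent polynomial, with polynomial part $h_+$. Put $\bar f=f$ and $\bar g=g$ for the old elements, and
\[
\bar\varrho_{\gamma i}:=-(-\p)^i\delta_{c_\gamma},\qquad \overline{h\varphi_{p+\gamma}}:=\kappa_\gamma h_+(\p)\delta_{c_\gamma}.
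\]
Define the bilinear form $(f\,|\,g):=\inn{\bar f}{\bar g}$, with one exception: when $f=\varrho_{\gamma i}$ and $g=h\varphi_{p+\gamma}$ have the same $\gamma$, we add the coefficient of $y^{-i-1}$ in $h$.

\begin{definition}\label{def:tau}
Let $|m|=|n|$, and let $L>\max|\ell_\gamma|$ be even. The square matrix $T^L_{mn}$ has entries $(f\,|\,g)$. Its rows $f$ are, block by block,
\[
x^i\psi_\alpha^{-s}\quad(0\le i<m_\alpha),\qquad\text{then}\qquad \varrho_{\gamma,L-1},\dots,\varrho_{\gamma0}.
\]
Its columns $g$ are, block by block,
\[
y^j\varphi_\beta^t\quad(0\le j<n_\beta,\ \beta\le p),\qquad\text{then}\qquad y^j\varphi_\beta^t\quad(-L\le j<n_\beta,\ \beta>p).
\]
The \emph{extended moment determinant} is $\tau_{mn}:=d_\chi\lim_{L\to\infty}\det T^L_{mn}$. We put $\tau_{mn}:=0$ if one of $m_1,\dots,m_q,n_1,\dots,n_p$ is negative.
\end{definition}

\begin{lemma}\label{lem:limit}
Each coefficient of $\det T^L_{mn}$ is independent of $L$ for $L$ large.
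\end{lemma}

\begin{proof}
Write $\xi=\xi(u_\gamma,y)$. Passing to $L+2$ adds to block $p+\gamma$ the columns $y^je^\xi$, with $j=-L-2,\,-L-1$. By adding multiples of later columns of the block, we may replace them by
\[
e^\xi\,(y^je^{-\xi})_{<\ell_\gamma}=y^j-e^\xi\,(y^je^{-\xi})_{\ge\ell_\gamma},
\]
where the subscripts select powers of $y$. The last term has degree greater than $L+\ell_\gamma$ in the times. Without it, the two columns are unit vectors, with their $1$ in the rows $\varrho_{\gamma,L+1}$ and $\varrho_{\gamma L}$. Deleting two adjacent rows and two adjacent columns produces no sign. So the determinants for $L$ and $L+2$ agree up to degree $L+\min\ell_\gamma$.
\end{proof}

\begin{proposition}\label{prop:value}
If all $\ell_\gamma\in\{-1,0,1\}$, then $\tau_{mn}=\pm\,d_u\det(\inn fg_u)$. Here $f$ and $g$ run over the rows and columns of (\ref{moment}), together with
\[
\text{a row }\ e^{-\xi(u_\gamma,-\p)}\delta_{c_\gamma}\ \text{ if }\ell_\gamma=-1,\qquad
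\text{a column }\ \kappa_\gamma e^{\xi(u_\gamma,\p)}\delta_{c_\gamma}\ \text{ if }\ell_\gamma=1 .
\]
The sign depends only on $(m,n)$, and it is $+$ for $\ell=0$.
\end{proposition}

\begin{proof}
Write $e^{-\xi}=e^{-\xi(u_\gamma,y)}=\sum S_ky^k$, and put $h^{(i)}:=e^\xi\sum_{k\le i}S_ky^{k-i-1}$. Then
\begin{equation}\label{hi}
\sum_{i\ge0}h^{(i)}w^i=\frac{e^{\xi(u_\gamma,y)-\xi(u_\gamma,w)}}{y-w}=\sum_{i\ge0}y^{-i-1}w^i+\Omega_{u_\gamma}(y,w).
\end{equation}
If $\ell_\gamma=-1$, we first restore the missing column $y^{-1}e^\xi\varphi_{p+\gamma}$. We also add a row which sends $h\varphi_{p+\gamma}$ to the coefficient of $y^{-1}$ in $e^{-\xi}h$, and which vanishes on the other blocks. Its only nonzero entry is a $1$ in the restored column, so the determinant changes by a sign at most.

Now replace, for each $\gamma$, the columns $y^{-L}e^\xi,\dots,y^{-1}e^\xi$ by $h^{(L-1)},\dots,h^{(0)}$. This change is unitriangular. An added row has the entry $S_i$ in the column $h^{(i)}$. After subtracting $\sum_{i<L}S_i\varrho_{\gamma i}$ from it, this row becomes $g\mapsto\inn{\sum_{i<L}S_i(-\p)^i\delta_{c_\gamma}}{\bar g}$.

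Move the rows $\varrho_{\gamma i}$ and the columns $h^{(i)}$ to the end. No move is needed for $\ell=0$, and no sign depends on the even number $L$. By (\ref{hi}), the matrix takes the form
\[
\begin{pmatrix}T&U\\-V&1-W\end{pmatrix},\qquad\text{with determinant}\quad\det(1-W)\det\bigl(T+U(1-W)^{-1}V\bigr).
\]
All entries of $T,U,V,W$ are values of $\inn\cdot\cdot$. The rows of $V,W$ are $(-\p)^i\delta_{c_\gamma}$, and the columns of $U,W$ are $\kappa_\gamma h^{(i)}_+(\p)\delta_{c_\gamma}$. So each summation in $\tr W^k$ or $UW^kV$ has the form
\[
\sum_\gamma\kappa_\gamma\sum_{i<L}h^{(i)}_+(\p)X(c_\gamma)\cdot(-\p)^iY(c_\gamma).
\]
By (\ref{hi}), this tends to $X\eta_uY$ as $L\to\infty$.
\end{proof}

\begin{cor}\label{cor:times}
On the locus where $u_\gamma=(v_\gamma,0,0,\dots)$ for all $\gamma$, the series $d_u$ and $\inn fg_u$ are the Taylor series of $d_\chi$ and $\inn fg$ for the boundary points $c_\gamma+v_\gamma$. In particular statement I holds. On the same locus,
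\begin{equation}\label{second}
\frac{\p\ln d_u}{\p u_{\gamma2}}=\kappa_\gamma(\p_x-\p_y)R(x,y),\qquad
\frac{\p\inn fg_u}{\p u_{\gamma2}}=\kappa_\gamma(\p_y-\p_x)\inn f{\delta_y}\inn{\delta_x}g .
\end{equation}
The right hand sides are formed with the moved boundary points, and are evaluated at $x=y=c_\gamma+v_\gamma$.
\end{cor}

\begin{proof}
At $u=(v,0,\dots)$ we have $\Omega_u=\int_0^ve^{a(y-w)}da$ and $\p\Omega_u/\p u_2=(y+w)e^{v(y-w)}$. The first formula says that (\ref{etau}) is the Taylor series of (\ref{etav}). The second says that $\dot\eta:=\p\eta_u/\p u_{\gamma2}$ is given by $X\dot\eta Y=\kappa_\gamma(X'Y-XY')(c_\gamma+v_\gamma)$. The derivative of $\ln d_u$ is $-\tr((1-R\eta)^{-1}R\dot\eta)$, and that of $\eta(1-R\eta)^{-1}$ is $(1-\eta R)^{-1}\dot\eta(1-R\eta)^{-1}$. Now (\ref{second}) follows from (\ref{resolvent}).
\end{proof}

\section{The bilinear identity}

\begin{theorem}\label{thm:main}
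The extended moment determinants satisfy the bilinear identity (\ref{bil}) of the $(p+q+r)$-KP hierarchy.
\end{theorem}

\begin{proof}
The terms of a given degree in (\ref{bil}) involve only finitely many coefficients of the tau functions. By Lemma \ref{lem:limit}, we may therefore fix a large even $L$ and let $\tau_{mn}$ stand for $\det T^L_{mn}$. Assume first that the entries of $m,m^*$, and the first $p$ entries of $n,n^*$, are nonnegative.

Let $\mathbf f,\mathbf g$ be the lists of rows and columns in Definition \ref{def:tau} for $(m,n,s,t)$. Let $\mathbf f^*,\mathbf g^*$ be those for the starred data. Thus $\mathbf g$ is one longer than $\mathbf f$, and $\mathbf f^*$ is one longer than $\mathbf g^*$. Write $[\,\cdot\,|\,\cdot\,]$ for the determinant formed from two lists of equal length, and put
\[
P:=\sum_a(-1)^{a-1}[\mathbf f^*\setminus f^*_a\,|\,\mathbf g^*]\,f^*_a,\qquad
Q:=\sum_b(-1)^{b-1}[\mathbf f\,|\,\mathbf g\setminus g_b]\,g_b .
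\]
Laplace expansion gives $(P\,|\,g)=[\mathbf f^*\,|\,g,\mathbf g^*]$ and $(f\,|\,Q)=[f,\mathbf f\,|\,\mathbf g]$. In particular $(\varrho_{\gamma i}\,|\,Q)=0$ for $i<L$, since $\varrho_{\gamma i}$ belongs to $\mathbf f$. Let $P_\alpha(x)\psi_\alpha$ and $Q_\beta(y)\varphi_\beta$ be the components of $P$ and $Q$. Computing $(P\,|\,Q)$ in two ways, we get
\begin{equation}\label{twoways}
\sum_{\beta=1}^{p+r}(P\,|\,Q_\beta\varphi_\beta)=\sum_{\alpha=1}^q(P_\alpha\psi_\alpha\,|\,Q).
\end{equation}

Fix $\beta$, and let $j_0\in\{0,-L\}$ be the lowest exponent in block $\beta$. The shift $t_\beta-\zs$ turns the column $C_j=y^j\varphi_\beta^t$ into $C_j-z^{-1}C_{j+1}$. Hence
\[
\tau_{m,n-e_\beta}(t_\beta-\zs)=\sum_{j=j_0}^{n_\beta-1}(-z)^{j+1-n_\beta}[\mathbf f\,|\,\mathbf g\setminus C_j].
\]
As $L$ is even, the position of $C_j$ in $\mathbf g$ is $n_1+\dots+n_\beta-(n_\beta-1-j)$ modulo $2$. Therefore
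\begin{equation}\label{Qb}
Q_\beta(z)=-(-1)^{n_1+\dots+n_\beta}z^{n_\beta-1}e^{\xi(t_\beta,z)}\,\tau_{m,n-e_\beta}(t_\beta-\zs).
\end{equation}

The shift $t^*_\beta+\zs$ divides the columns of block $\beta$ in $T^L_{m^*,n^*+e_\beta}$ by $1-y/z$. Subtract from each of them $z^{-1}$ times the next one. This restores all of them except the last, which is $\sum_{j\ge n_\beta^*}z^{n^*_\beta-j}y^j\varphi_\beta^{t^*}$. Moving that column to the front gives
\begin{equation}\label{Pb}
(-1)^{n^*_1+\dots+n^*_\beta}z^{-n^*_\beta-1}\tau_{m^*,n^*+e_\beta}(t^*_\beta+\zs)=\sum_{j\ge j_0}z^{-j-1}(P\,|\,y^j\varphi_\beta^{t^*}),
\end{equation}
because the terms with $j_0\le j<n^*_\beta$ are zero.

The series $Q_\beta(z)e^{-\xi(t^*_\beta,z)}$ contains only powers $z^j$ with $j\ge j_0$. So the residue of its product with (\ref{Pb}) is $(P\,|\,Q_\beta\varphi_\beta)$. By (\ref{Qb}), this is minus the $\beta$-th term on the left of (\ref{bil}). The transposed computation, with $-s^*_\alpha,-s_\alpha,m_\alpha^*,m_\alpha$ in place of $t_\beta,t^*_\beta,n_\beta,n_\beta^*$, shows that $(P_\alpha\psi_\alpha\,|\,Q)$ is minus the $\alpha$-th term on the right. Thus (\ref{twoways}) is (\ref{bil}).

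Suppose finally that one of the entries named at the start is negative. Then every term of (\ref{bil}) has a zero factor, except possibly a term $\beta\le p$ with $n^*_\beta=-1$ or a term $\alpha$ with $m_\alpha=-1$. In the first case the starred factor does not depend on $t^*_\beta$, and $z^{n_\beta-1}\tau_{m,n-e_\beta}(t_\beta-\zs)$ is a polynomial in $z$. So the residue is zero. The second case is the transpose of the first.
\end{proof}

It is useful to put all components on the same footing. Let $N:=p+q+r$ and
\[
t_{p+r+\alpha}:=s_\alpha,\qquad \nu:=(n,-m)\in\Z^N,\qquad \tau_\nu:=(-1)^{|m|(|m|-1)/2}\tau_{mn}.
\]
This changes the relative sign of the two sides of (\ref{bil}) by $(-1)^{|m|+|m^*|-1}=-(-1)^{|n|-|n^*|}$. Hence (\ref{bil}) is equivalent to the following identity, for $|\nu|=1$ and $|\nu^*|=-1$:
\begin{equation}\label{sym}
\sum_{k=1}^N(-1)^{\sigma_k(\nu)}\Res\,z^{\nu_k-\nu^*_k-2}e^{\xi(t_k-t^*_k,z)}\,\tau_{\nu-e_k}(t_k-\zs)\,\tau_{\nu^*+e_k}(t^*_k+\zs)=0 .
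\end{equation}

\section{The converse}

\begin{theorem}\label{thm:converse}
A family of formal series $\tau_{mn}$ is a nonzero constant multiple of a family of extended moment determinants if and only if
\begin{enumerate}
\item[(i)] it satisfies (\ref{bil});
\item[(ii)] $\tau_{mn}=0$ when one of $m_1,\dots,m_q,n_1,\dots,n_p$ is negative;
\item[(iii)] $\tau_{00}$ depends only on $u_1,\dots,u_r$ and has a nonzero constant term.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{thm:main} and from $\tau_{00}=d_u$. For sufficiency, normalize all families by $\tau_0(0)=1$. Define series in two variables by
\[
\Gamma_{kj}(a,b):=\tau_{e_k-e_j}\bigl([a]_k-[b]_j\bigr),\qquad 1\le j,k\le N .
\]

\emph{The $\Gamma_{kj}$ determine a solution of (\ref{sym}).} Let $\Delta_\nu$ be the difference of two solutions with the same $\Gamma_{kj}$. Taking $\nu^*=-e_j$ and $t^*=-[b]_j$ in (\ref{sym}) gives
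\[
\sum_k\pm\Res\,\frac{z^{\nu_k+\delta_{jk}-2}\,e^{\xi(t_k,z)}}{(1-bz)^{\delta_{jk}}}\,\Delta_{\nu-e_k}(t_k-\zs)\,\Gamma_{kj}(z^{-1},b)=0 .
\]
Give $b$ the degree $1$. To a term of degree $d$ in $\Delta_\mu$ assign the energy $d+\frac12\sum\mu_i^2$. A term of energy $H$ in $\Delta_{\nu-e_k}$ and a term of degree $d'$ in $\Gamma_{kj}$ contribute to the residue in degree
\[
H-\tfrac12\Bigl(1+\sum\nu_i^2\Bigr)+d'+1-\delta_{jk}.
\]
Suppose $\Delta\ne0$, and let $\Delta^0$ be its part of least energy. In the lowest possible degree only $k=j$ and $d'=0$ contribute. So for all $\mu$ and $j$,
\[
\Res\,z^{\mu_j}e^{\xi(t_j,z)}(1-bz)^{-1}\Delta^0_\mu(t_j-\zs)=0 .
\]
Expanding in $b$ and removing the factor $e^{\xi(t_j,z)}$, we see that $z^{\mu_j}\Delta^0_\mu(t_j-\zs)$ has no negative powers of $z$. If $\mu\ne0$, then some $\mu_j$ is negative, and so $\Delta^0_\mu=0$. The polynomial $\Delta^0_0$ is invariant under all shifts $\zs_j$. It is therefore constant, hence zero by the normalization. This is a contradiction.

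\smallskip

\emph{The $\Gamma_{kj}$ of an extended moment determinant.} If $k>p+r$ or $j\le p$, then (ii) and (iii) force $\Gamma_{kj}=\delta_{kj}$. For the other indices put $G_{kj}:=\sum_{i,l\ge0}b^ia^l\inn{f_{ji}}{g_{kl}}$, where
\[
f_{p+\gamma,i}=(-\p)^i\delta_{c_\gamma},\quad f_{p+r+\alpha,i}=x^i\psi_\alpha,\quad g_{\beta l}=y^l\varphi_\beta\ (\beta\le p),\quad g_{p+\gamma,l}=\kappa_\gamma\p^l\delta_{c_\gamma}.
\]
We claim that, with signs depending only on $k$ and $j$,
\begin{equation}\label{Gamma}
\Gamma_{kk}=1-(a-b)G_{kk},\qquad \Gamma_{kj}=\pm G_{kj}\quad(k\ne j).
\end{equation}
The first formula follows from Proposition \ref{prop:value}, since $\Omega_{[a]-[b]}(y,w)=\frac{a-b}{(1-ay)(1-bw)}$ has rank one.

For the second we use Definition \ref{def:tau}. In each block $p+\gamma\ne j$, the columns with negative exponent reduce to the unit vectors $y^{-i-1}$. They can be deleted together with the rows $\varrho_{\gamma i}$. Block $k$ then consists of one column $g$, with $\bar g=\sum a^lg_{kl}$. If $j>p+r$, the one remaining row is $\sum b^if_{ji}$, and we are done. If $j=p+\gamma$, the rows $\varrho_{\gamma i}$ remain, and so do the columns $(y^{-i-1}-by^{-i})\varphi_j$ with $1\le i<L$. The cofactors of the column $g$ are then $1,b,\dots,b^{L-1}$, up to a common sign. This proves (\ref{Gamma}).

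\smallskip

\emph{The $G_{kj}$ are arbitrary.} Any normalized family has $\Gamma_{kk}(a,a)=1$. So for a given family, (\ref{Gamma}) can be solved for the $G_{kj}$, and it remains to realize them. Fix any $\chi$ with $r$ jumps. By Borel's theorem there are smooth, compactly supported functions $\hat f(y)$, $\check g(x)$, $R(x,y)$, linear in $f$ and $g$, which have the Taylor coefficients prescribed for (\ref{delta}) at the boundary points. Cutting $R$ off close to the points $(c_\gamma,c_{\gamma'})$, we may assume $\|R\chi\|<1$ on $L^2$. Put
\[
K:=(1+R\chi)^{-1}R,\qquad Af:=\hat f\,(1-\chi K),\qquad Bg:=(1-K\chi)\check g .
\]
These are smooth and compactly supported, and $1-K\chi=(1+R\chi)^{-1}$. So $d_\chi\ne0$, and the functions (\ref{delta}) are $\hat f,\check g,R$. Finally choose $\inn\cdot\cdot_0$ so that (\ref{inner}) takes the prescribed values.
\end{proof}

\section{PDE's in the first and second times}

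Fix $\nu$ with $\tau_\nu(0)\ne0$, and put $\tau=\tau_\nu$ and $F=\ln\tau$. Write $\p_i=\p/\p t_{i1}$, $\p_i'=\p/\p t_{i2}$, $F_i=\p_iF$, and so on. Let $\ve_{ij}=1$ for $i\le j$ and $\ve_{ij}=-1$ for $i>j$. Define
\[
\tau^{ij}:=\tau_{\nu+e_i-e_j},\qquad w_{ij}:=\ve_{ij}\frac{\tau^{ij}}\tau,\qquad
\omega_{ijk}:=w_{ij}w_{jk}w_{ki}-w_{ik}w_{kj}w_{ji}.
\]
Note that $\omega_{ijk}$ is totally antisymmetric.

\begin{proposition}\label{prop:darboux}
For distinct $i,j,k\in\{1,\dots,N\}$,
\begin{equation}\label{darboux}
F_{ij}=-w_{ij}w_{ji},\qquad \p_i'F_j=w_{ij}\p_iw_{ji}-w_{ji}\p_iw_{ij},\qquad \p_kw_{ij}=w_{ik}w_{kj}.
\end{equation}
\end{proposition}

\begin{proof}
In (\ref{sym}) replace $(\nu,\nu^*,t,t^*)$ by $(\nu+e_i,\nu-e_j,t-a,t+a)$. This gives
\[
\sum_k\ve_{ik}\ve_{jk}\Res\,z^{\delta_{ik}+\delta_{jk}-2}e^{-2\xi(a_k,z)}\,\tau^{ik}(t-a-\zs_k)\,\tau^{kj}(t+a+\zs_k)=0 .
\]
For $i=j\ne k$, the coefficients of $a_{k1}$ and $a_{k2}$ yield
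\[
\tau^2F_{ik}=\tau^{ik}\tau^{ki},\qquad \tau^2\p'_kF_i=\tau^{ik}\p_k\tau^{ki}-\tau^{ki}\p_k\tau^{ik}.
\]
For distinct $i,j,k$, the coefficient of $a_{k1}$ yields
\[
\ve_{ij}(\tau\p_k\tau^{ij}-\tau^{ij}\p_k\tau)=\ve_{ik}\ve_{kj}\tau^{ik}\tau^{kj}.
\]
Divide these three equations by $\tau^2$.
\end{proof}

Write $\{f,g\}_D:=g\,Df-f\,Dg$ for the Wronskian.

\begin{cor}\label{cor:univ}
For distinct indices $h,i,j,k$, each belonging to a weight or to a boundary point,
\begin{gather}
\{\p_i'F_j,F_{ij}\}_{\p_j}+\{\p_j'F_i,F_{ij}\}_{\p_i}=0,\label{wronsk}\\
\omega_{ijk}^2=F_{ijk}^2+4F_{ij}F_{jk}F_{ik},\label{omega}\\
4F_{hi}F_{hj}F_{hk}F_{ijk}+F_{hij}F_{hjk}F_{hki}+\sum_{\mathrm{cyclic}\ (i,j,k)}F_{hij}\,\omega_{hjk}\,\omega_{hki}=0 .\label{four}
\end{gather}
\end{cor}

\begin{proof}
Where $F_{ij}\ne0$, (\ref{darboux}) gives
\[
\frac{\p'_iF_j}{F_{ij}}=\p_i\ln\frac{w_{ij}}{w_{ji}},\qquad \frac{\p'_jF_i}{F_{ij}}=-\p_j\ln\frac{w_{ij}}{w_{ji}},
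\]
and (\ref{wronsk}) follows. After substitution of (\ref{darboux}), it is a polynomial identity in $w_{ij}$, $w_{ji}$ and their derivatives, so the restriction is not needed.

Next, $-F_{ijk}=w_{ij}w_{jk}w_{ki}+w_{ik}w_{kj}w_{ji}$. The product of the two summands is $-F_{ij}F_{jk}F_{ik}$, which gives (\ref{omega}).

Finally, $\lambda_{ij}:=w_{hi}w_{ij}w_{jh}=\frac12(\omega_{hij}-F_{hij})$ satisfies
\[
\lambda_{ij}\lambda_{jk}\lambda_{ki}+\lambda_{ji}\lambda_{kj}\lambda_{ik}=F_{hi}F_{hj}F_{hk}F_{ijk},
\]
which is (\ref{four}).
\end{proof}

For two weights, (\ref{wronsk}) is in \cite[Proposition 6.2]{AMV}. Equation (\ref{four}) is a relation between principal minors, of the kind found by Nanson \cite{Na}. Its product over the four choices of relative signs of the $\omega$'s is, by (\ref{omega}), a polynomial PDE of order three for $F$ alone. By statement I, applied at every position of the boundary points, the logarithm of (\ref{moment}) satisfies this PDE as an actual function of any four of them.

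\section{Examples}\label{sec:ex}

\subsection{Non-intersecting Brownian motions}

Consider non-intersecting standard Brownian bridges on $[0,1]$. Let $m_\alpha\ge1$ of them start at $a_\alpha$ and $n_\beta\ge1$ of them end at $b_\beta$, where $a_1<\dots<a_q$ and $b_1<\dots<b_p$. Fix times $0=\theta_0<\theta_1<\dots<\theta_{M+1}=1$, and finite unions $E_1,\dots,E_M$ of nondegenerate intervals, with $r$ finite boundary points in all. Let $\BP$ be the probability that all paths lie in $E_k$ at time $\theta_k$, for each $k$. With $G_\theta(x,y)=(2\pi\theta)^{-1/2}e^{-(x-y)^2/2\theta}$, put
\begin{equation}\label{Z}
Z:=\Bigl|\det\Bigl(\bigl(\p_a^i\p_b^jG_1(a_\alpha,b_\beta)\bigr)_{0\le i<m_\alpha,\ 0\le j<n_\beta}\Bigr)_{\alpha,\beta}\Bigr|>0 .
\end{equation}
Let $(x_1,\dots,x_N)=(b,c,a)$, let $\vt_i$ be the time at which $x_i$ sits, and put $\mathcal E=\sum x_i\,\p/\p x_i$.

\begin{theorem}\label{thm:BM}
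For all $p,q,M$, all multiplicities and each $j=1,\dots,N$, the function $F=\ln(Z\BP)$ of $x_1,\dots,x_N$ satisfies
\begin{equation}\label{sigma}
(\mathcal E-1)F_j=\sum_{\substack{i<k\\ i,k\ne j}}(\vt_i-\vt_k)\,\omega_{ijk},
\end{equation}
where $\omega_{ijk}$ is a smooth square root of $F_{ijk}^2+4F_{ij}F_{jk}F_{ik}$.
\end{theorem}

\begin{proof}
Take $M$ lines, with $\chi$ the indicator function of $E_k$ on line $k$. Let $K$ be $G_{\theta_{k+1}-\theta_k}$ from line $k$ to line $k+1$, and zero otherwise. Let $\inn\cdot\cdot_0=0$, and put
\[
A(x^i\psi_\alpha)=(-\p_a)^iG_{\theta_1-\theta_0}(a_\alpha,\cdot),\qquad B(y^j\varphi_\beta)=\p_b^jG_{\theta_{M+1}-\theta_M}(\cdot,b_\beta),
\]
supported on lines $1$ and $M$ respectively. Take $\ell=0$. The Karlin--McGregor formula \cite{KM}, Andr\'eief's identity and l'H\^opital's rule give $Z\BP=|\tau_\nu(0)|$.

By Taylor's formula, $s_{\alpha1}$ and $t_{\beta1}$ translate $a_\alpha$ and $b_\beta$. By Corollary \ref{cor:times}, $u_{\gamma1}$ translates $c_\gamma$. So $\p_i=\p/\p x_i$ for all $i$, on the locus where the higher times vanish. As the base point is arbitrary, (\ref{darboux}) and (\ref{omega}) are identities between smooth functions of $x$. We combine them with three properties of the Gaussian.

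\smallskip

\emph{Galilean invariance.} Apply Proposition \ref{prop:value} to $\mu=\nu$ and to $\mu=\nu+e_i-e_j$. It shows that $\tau_\mu$ is a constant times a determinant whose rows and columns are attached to the points $x_k$. The number of columns at $x_k$ minus the number of rows at $x_k$ is $\mu_k$. The nonzero entries are transition densities between two of these points, through the intermediate sets $E_k$, or derivatives of such densities.

These densities are translation invariant. Under $x\mapsto x+\lambda\theta$, the density from $(x,\theta)$ to $(y,\theta')$ is multiplied by $e^{\lambda x+\lambda^2\theta/2}\,e^{-\lambda y-\lambda^2\theta'/2}$. Derivatives of these factors only cause unitriangular changes of rows and columns. Hence
\[
\sum_k\p_k\tau_\mu=0,\qquad \sum_k\vt_k\p_k\tau_\mu=-\Bigl(\sum_k\mu_kx_k\Bigr)\tau_\mu .
\]
Together with $\p_kw_{ij}=w_{ik}w_{kj}$, this gives for $i\ne j$
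\begin{equation}\label{string}
\begin{aligned}
(\vt_i-\vt_j)\,\p_iw_{ij}&=-(x_i-x_j)w_{ij}-\sum_{k\ne i,j}(\vt_k-\vt_j)w_{ik}w_{kj},\\
(\vt_i-\vt_j)\,\p_iw_{ji}&=\phantom{-}(x_i-x_j)w_{ji}-\sum_{k\ne i,j}(\vt_k-\vt_j)w_{jk}w_{ki}.
\end{aligned}
\end{equation}
Substituting in the second equation of (\ref{darboux}), we obtain
\begin{equation}\label{elim}
(\vt_i-\vt_j)\,\p'_iF_j=-2(x_i-x_j)F_{ij}-\sum_{k\ne i,j}(\vt_k-\vt_j)\,\omega_{ijk}.
\end{equation}

\emph{The heat equation.} Let all of $\theta_0,\dots,\theta_{M+1}$ vary. Then
\begin{equation}\label{heat}
2\,\frac{\p F}{\p\theta_k}=\sum_{i:\ \vt_i=\theta_k}\p_i'F .
\end{equation}
For $k=0$ and $k=M+1$ this holds because $\p/\p s_{\alpha2}$ acts on its rows as $-\p_a^2$, and $\p/\p t_{\beta2}$ acts on its columns as $\p_b^2$. For the other $k$, write $\inn fg=\int_{E_k}XY$, with $X(x)=\inn f{\delta_x}$ and $Y(x)=\inn{\delta_x}g$. Then
\[
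2\,\p_{\theta_k}\inn fg=\int_{E_k}(X''Y-XY'')=\sum_{c_\gamma\in\p E_k}\kappa_\gamma(X'Y-XY')(c_\gamma),
\]
and (\ref{heat}) follows from (\ref{second}).

\smallskip

\emph{Scaling.} The function $\tau_\nu$ is homogeneous under $(x,\theta)\mapsto(\lambda x,\lambda^2\theta)$, and it is invariant under a common shift of the $\theta_k$. By (\ref{heat}), $\mathcal EF+\sum_i(\vt_i-\vt_j)\p'_iF$ is therefore constant. Apply $\p_j$ and use (\ref{elim}). Since $\sum_i(x_i-x_j)F_{ij}=\mathcal EF_j$, the result is
\[
(\mathcal E+1)F_j-2\,\mathcal EF_j-\sum_{i\ne j}\ \sum_{k\ne i,j}(\vt_k-\vt_j)\,\omega_{ijk}=0 .
\]
By the antisymmetry of $\omega$, this is (\ref{sigma}).
\end{proof}

Since $Z$ does not depend on the boundary points, (\ref{sigma}) gives (\ref{introBM}) for $U=\ln\BP$. The product over all choices of signs is a polynomial PDE of order three, monic in $U_j$. The function $U$ is annihilated by $\sum\p_i$ and $\sum\vt_i\p_i$, and these fields are transversal to the subspace $\sum a_\alpha=\sum b_\beta=0$ used in \cite{AMVd}. So the equation restricts to a nontrivial PDE on that subspace.

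The equations also close up. For $\vt_i=\vt_j$, (\ref{string}) expresses $w_{ij}$ through the $w_{kl}$ with $\vt_k\ne\vt_l$. Then (\ref{darboux}), (\ref{string}) and (\ref{sigma}) express all first derivatives of $F$ and of these $w_{kl}$ through $x$ and the $w_{kl}$. Thus $F$ is determined by finitely many numbers at one point. This system has the shape of Boalch's isomonodromy equations for a complete multipartite graph \cite{Bo}. For Dyson's Brownian motion, compare \cite{TW3}.

\subsection{GUE and the order of the equation ($p=q=r=1$)}

Take $n$ paths, one time $\theta$ and $E=(-\infty,c)$. Then $U$ depends only on
\[
y=\frac{c-(1-\theta)a-\theta b}{\sqrt{\theta(1-\theta)}},
\]
and $e^U$ is the distribution function of the largest eigenvalue of the $n\times n$ GUE. Here $\p_a\p_b\ln Z=n$. With $\sigma=U'$, equation (\ref{introBM}) becomes the Painlev\'e IV equation of \cite{TW2},
\[
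(y\sigma'-\sigma)^2=(\sigma'')^2+4(\sigma')^2(\sigma'+n).
\]
No polynomial equation of lower order and bounded degree holds for all $n$, even if its coefficients may depend on $n$:

\begin{proposition}\label{prop:order}
If $\Phi\ne0$ is a polynomial with $\Phi(y,U,U',U'')=0$, then $\Phi$ has degree at least $2n-2$ in $y$.
\end{proposition}

\begin{proof}
Let $\phi$ be the standard Gaussian density, and let $H_i$ be its monic orthogonal polynomials. The one-point function $k=\phi\sum_{i<n}H_i^2/i!$ has $2n-2$ complex zeros, none of them real. They are simple, because $k'=-\phi H_nH_{n-1}/(n-1)!$ has only real zeros. So the rational function $k'/k$ has $2n-2$ distinct finite poles.

Put $I=\int_y^\infty k$. As $y\to+\infty$, the finite Fredholm expansion of $e^U$ gives
\[
(U,U',U'')=(-I,k,k')+O(y^Ce^{-y^2}).
\]
Let $\Phi_0$ be the part of $\Phi$ of lowest total degree in its last three arguments. Dividing by a power of $k$, we see that $\Phi_0(y,-I/k,1,k'/k)$ is exponentially small. So its asymptotic series in $1/y$ vanishes.

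Now $I$ is $n\int_y^\infty\phi$ plus a polynomial multiple of $\phi$. Hence the asymptotic series of $I/k$ diverges, and is transcendental over $\C(y)$. So the coefficient of each power of $I/k$ vanishes. This gives a nonzero polynomial $\Psi(y,X)$ with $\deg_y\Psi\le\deg_y\Phi$ and $\Psi(y,k'/k)=0$. Its leading coefficient in $X$ vanishes at each finite pole of $k'/k$.
\end{proof}

Thus three is the best order which is valid for all $p,q,r$ and all multiplicities. We do not determine the least order for each individual $(p,q,r)$.

\subsection{The tacnode process ($p=q=0$)}

We use the normalization of Ferrari and Vet\H o \cite{FV}. The process has a curvature ratio $\lambda>0$ and a parameter $\sigma\in\R$. Put $\mu=\lambda^{1/6}(1+\sqrt\lambda)^{2/3}$. Let $E_1,\dots,E_M$ be finite unions of compact intervals, and let $\theta_1<\dots<\theta_M$. Let $\BP$ be the probability that no path is in $E_k$ at time $\theta_k$, for each $k$. With $\p_{E_k}$ the sum of the derivatives in the end points of $E_k$, put
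\begin{gather*}
\p_E=\sum_k\p_{E_k},\qquad \mathcal B=\sum_k\theta_k\p_{E_k},\qquad \p_\theta=\sum_k\frac\p{\p\theta_k},\\
D_+=\p_\sigma-\p_E,\qquad D_-=\p_\sigma+\sqrt\lambda\,\p_E .
\end{gather*}
The Tracy--Widom distribution satisfies $(\ln F_{\rm TW})''=-\mathsf q^2$, where $\mathsf q$ is the Hastings--McLeod solution of Painlev\'e II \cite{TW1}.

\begin{theorem}\label{thm:tac}
Wherever $\BP\ne0$, the function $U=\ln\BP$ satisfies
\[
\bigl\{D_-(\p_\theta-2\mathcal B)U,\ V\bigr\}_{D_-}+\bigl\{D_+(\lambda^{-1/2}\p_\theta+2\mathcal B)U,\ V\bigr\}_{D_+}=0,
\]
where $V=D_+D_-U-\mu^2\,\mathsf q(\mu\sigma)^2$.
\end{theorem}

\begin{proof}
Let $\Ai^{(\theta)}(x)=e^{\theta x+2\theta^3/3}\Ai(x+\theta^2)$. For real $\rho\ne0$ put, with real cube roots,
\[
h_{\rho,\theta}(x):=|\rho|^{-1/3}\Ai^{(\rho^{-2/3}\theta)}(\rho^{-1/3}x).
\]
Put $h_{0,\theta}(x):=(4\pi\theta)^{-1/2}e^{-x^2/4\theta}$ for $\theta>0$, and $h_{0,\theta}:=0$ for $\theta\le0$. For $(\rho,\theta)\ne(0,0)$,
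\begin{equation}\label{hode}
\p_\theta h=h'',\qquad xh=\rho h''-2\theta h' .
\end{equation}
Take $M+2$ lines, labelled by $I\in\{+,-,1,\dots,M\}$. Set $\rho_+=\lambda^{-1/2}$, $\rho_-=-1$, $\rho_k=0$ and $\theta_\pm=0$, and define
\[
K_{II'}(x,y):=-h_{\rho_I-\rho_{I'},\ \theta_{I'}-\theta_I}(x-y).
\]
Let $E$ consist of the sets $E_k$ on the lines $k$. Let $J$ consist of $(x_+,\infty)$ on line $+$ and $(-\infty,x_-)$ on line $-$. Let $\chi$ be the indicator function of $E\cup J$. Near its support, $K$ is smooth and rapidly decaying.

Theorem 1.1 and Proposition 1.2 of \cite{FV} state that, for $x_-=-\sigma$ and $x_+=\sqrt\lambda\,\sigma$,
\[
\BP=\det\bigl(1-K_{EE}-K_{EJ}(1-K_{JJ})^{-1}K_{JE}\bigr).
\]
To compare notations, let their variable $x\in(\mu\sigma,\infty)$ correspond to the points of $J$ at distance $(1+\lambda^{-1/2})^{1/3}(x-\mu\sigma)$ from $x_\pm$. Then $-K_{+-}$ and $-K_{-+}$ become their operator $T$, with kernel $\Ai(x+y-\mu\sigma)$. The four series in $T$ in the proof of their Proposition 1.2 are the four blocks of $(1-K_{JJ})^{-1}$. Also $\det(1-K_{JJ})=\det(1-T^2)=F_{\rm TW}(\mu\sigma)$. Taking a Schur complement, we get
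\begin{equation}\label{tacF}
F:=\ln\det(1-K\chi)=U+\ln F_{\rm TW}(\mu\sigma).
\end{equation}
So $e^F$ is a tau function, with one component for each end point of $E$ and two more for $x_\pm$. We shall apply (\ref{wronsk}) to these two.

Let $\mathcal D$ act on line $I$ as $\alpha x+\beta_I\p+\gamma_I\p^2$, with constants $\alpha,\beta_I,\gamma_I$. Under the variation $\delta K=[\mathcal D,K]$,
\[
\delta F=-\tr\bigl(\chi(1-K\chi)^{-1}[\mathcal D,K]\bigr)=-\tr\bigl(\chi[\mathcal D,R]\bigr),
\]
by cyclicity of the trace and $R=(1-K\chi)^{-1}K=K(1-\chi K)^{-1}$. On the diagonal of line $I$, the kernel of $[\mathcal D,R]$ is the total derivative of $\beta_IR+\gamma_I(\p_x-\p_y)R$. At a boundary point $x_i$ we have $\p_iF=-\kappa_iR(x_i,x_i)$ by (\ref{resolvent}), and $\p'_iF$ is given by (\ref{second}). Hence
\begin{equation}\label{comm}
\delta F=\sum_i(\beta_i\p_i-\gamma_i\p'_i)F,
\end{equation}
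where each boundary point carries the constants of its line.

By (\ref{hode}), $K$ commutes with $\p$, with $\p^2$ and with $x-\rho_I\p^2-2\theta_I\p$. Moreover $\p_\theta K=[\mathcal D,K]$, where $\mathcal D$ is $-\p^2$ on the lines $1,\dots,M$ and zero on the lines $\pm$. These four cases of (\ref{comm}) give
\[
(\p_++\p_-)F=-\p_EF,\qquad(\p'_++\p'_-)F=-\p_\theta F,\qquad(\rho_+\p'_+-\p'_-)F=2\mathcal BF .
\]
Since $\p_\sigma=\sqrt\lambda\,\p_+-\p_-$, the first relation shows that $(1+\sqrt\lambda)\p_\pm=\pm D_\pm$ on $F$ and its derivatives. The other two give
\[
(1+\rho_+)\,\p'_+F=-(\p_\theta-2\mathcal B)F,\qquad(1+\rho_+)\,\p'_-F=-(\rho_+\p_\theta+2\mathcal B)F .
\]
Insert these in (\ref{wronsk}), with $(i,j)=(+,-)$. By (\ref{tacF}) we have $D_+D_-F=V$, $\p_\theta F=\p_\theta U$ and $\mathcal BF=\mathcal BU$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMV} M. Adler, J. Del\'epine, P. van Moerbeke, P. Vanhaecke, \emph{A PDE for non-intersecting Brownian motions and applications}, Adv. Math. 226 (2011), 1715--1755.

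\bibitem{AFM} M. Adler, P. L. Ferrari, P. van Moerbeke, \emph{Nonintersecting random walks in the neighborhood of a symmetric tacnode}, Ann. Probab. 41 (2013), 2599--2647.

\bibitem{AMVd} M. Adler, P. van Moerbeke, D. Vanderstichelen, \emph{Non-intersecting Brownian motions leaving from and going to several points}, arXiv:1005.1303.

\bibitem{AMV} M. Adler, P. van Moerbeke, P. Vanhaecke, \emph{Moment matrices and multi-component KP, with applications to random matrix theory}, Comm. Math. Phys. 286 (2009), 1--38; arXiv:math-ph/0612064.

\bibitem{AFMa} C. \'Alvarez-Fern\'andez, U. Fidalgo Prieto, M. Ma\~nas, \emph{Multiple orthogonal polynomials of mixed type: Gauss--Borel factorization and the multi-component 2D Toda hierarchy}, Adv. Math. 227 (2011), 1451--1525.

\bibitem{BC} M. Bertola, M. Cafasso, \emph{The gap probabilities of the tacnode, Pearcey and Airy point processes, their mutual relationship and evaluation}, arXiv:1303.2894.

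\bibitem{Bo} P. Boalch, \emph{Simply-laced isomonodromy systems}, Publ. Math. IH\'ES 116 (2012).

\bibitem{DKZ} S. Delvaux, A. B. J. Kuijlaars, L. Zhang, \emph{Critical behavior of non-intersecting Brownian motions at a tacnode}, arXiv:1009.2457.

\bibitem{DM} A. Doliwa, M. Ma\~nas, L. Mart\'{\i}nez Alonso, E. Medina, P. M. Santini, \emph{Charged free fermions, vertex operators and the classical theory of conjugate nets}, J. Phys. A 32 (1999).

\bibitem{FV} P. L. Ferrari, B. Vet\H o, \emph{Non-colliding Brownian bridges and the asymmetric tacnode process}, Electron. J. Probab. 17 (2012); arXiv:1112.5002.

\bibitem{Gi} M. Girotti, \emph{Asymptotics of the tacnode process: a transition between the gap probabilities from the tacnode to the Airy process}, arXiv:1401.5446.

\bibitem{Jo} K. Johansson, \emph{Non-colliding Brownian motions and the extended tacnode process}, arXiv:1105.4027.

\bibitem{KL} V. G. Kac, J. W. van de Leur, \emph{The $n$-component KP hierarchy and representation theory}, J. Math. Phys. 44 (2003).

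\bibitem{KM} S. Karlin, J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959).

\bibitem{Ma} M. Ma\~nas, \emph{Multiple skew orthogonality of mixed type and the multicomponent Pfaff--Toda hierarchy}, arXiv:2612.00619.

\bibitem{Na} E. J. Nanson, \emph{On the relations between the coaxial minors of a determinant}, Phil. Mag. 44 (1897).

\bibitem{PS} Ch. P\"oppe, D. H. Sattinger, \emph{Fredholm determinants and the $\tau$ function for the Kadomtsev--Petviashvili hierarchy}, Publ. RIMS 24 (1988).

\bibitem{QR} J. Quastel, D. Remenik, \emph{KP governs random growth off a 1-dimensional substrate}, Forum Math. Pi 10 (2022).

\bibitem{Ro} C. A. Rodriguez, \emph{Non-abelian Hirota--Miwa equations for the KPZ universality class}, arXiv:2608.02772.

\bibitem{Sa} M. Sato, \emph{Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds}, RIMS K\^oky\^uroku 439 (1981).

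\bibitem{TW1} C. A. Tracy, H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994).

\bibitem{TW2} C. A. Tracy, H. Widom, \emph{Fredholm determinants, differential equations and matrix models}, Comm. Math. Phys. 163 (1994).

\bibitem{TW3} C. A. Tracy, H. Widom, \emph{Differential equations for Dyson processes}, Comm. Math. Phys. 252 (2004).

\bibitem{XFP} L. Xue, E. V. Ferapontov, M. V. Pavlov, \emph{Lagrangian formulation of the Darboux system}, arXiv:2603.05211.

\bibitem{YZ} L. Yao, L. Zhang, \emph{On the gap probability of the tacnode process}, arXiv:2307.05622.

\bibitem{ZS} V. E. Zakharov, A. B. Shabat, \emph{A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem I}, Funct. Anal. Appl. 8 (1974).

\end{thebibliography}

\end{document}
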